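\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\underline s}
\newcommand{\hi}{\overline s}
\newcommand{\BR}{\mathrm{BR}}

\title{\textbf{\Large Multi-Sender Disclosure with Rescaled Costs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kartik, Lee, and Suen (2026) show that biased senders' disclosures are strategic complements when hiding evidence is costly, and strategic substitutes when revealing it is costly. This paper gives a short, self-contained proof. By a least-squares identity, a second sender affects the first only by dividing his message cost by the share of the state's variance that the second message leaves unexplained. The direction of the strategic effect can then be read from the sign of the cost. The argument also shows that best responses are unique under a concealment cost.
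\end{abstract}

\section{Introduction}

A seller deciding whether to release a test report knows that buyers may also hear from a rival. A litigant deciding whether to produce a document knows that the court will also hear from the other side. Does the prospect of this other evidence make an interested party more forthcoming, or less?

\citet{KLS26}, henceforth KLS, answer the question for senders with conditionally independent evidence and linear preferences over the belief of a decision maker (DM). More disclosure by one sender encourages the other if concealment is costly, discourages him if disclosure is costly, and has no effect if messages are free. That is their main theorem, Proposition 3. This paper proves it by an elementary argument, and then derives its consequences for equilibrium (their Proposition 4 and Corollary 1).

\paragraph{Results.}
Let a sender have private belief $s$ and net cost $c$ of disclosing, and suppose his silence alone would leave the DM with belief $\mu$. Without a second sender, he gains $s-\mu-c$ by disclosing. With one, he gains exactly
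\[
(s-\mu)K-c,
\]
where $K\in(0,1]$ is the share of the state's variance, under belief $\mu$, that the other message leaves unexplained. The number $K$ does not depend on $s$. So the sender acts as if he were alone and faced the \emph{effective cost} $c/K$. When the other sender discloses more, the DM forecasts better, $K$ falls, and the effective cost moves away from zero. Complementarity, substitution, and independence all follow from this one fact.

\paragraph{Comparison with the existing proof.}
KLS differentiate the nondisclosure belief to establish its quasiconvexity, solve the single-sender game, and separately prove that strategies are thresholds. They then transform the sender's posterior into the DM's and invoke the theorem of \citet{KLS21} that information validates the prior (IVP). This shows that the concealment payoff rotates around a point. Finally, for each sign of the cost, they determine on which side of that point the relevant thresholds lie. With two states one can replace IVP by the curvature of the transformation and Jensen's inequality (see KLS's Supplementary Appendix), but the other steps remain.

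The proof here needs no IVP theorem, transformation, rotation, or derivative. Its statistical input is that conditional expectation is the least-squares forecast. The same formula yields the threshold property and the comparisons for every sign of $c$, and it contains the single-sender game as the case $K=1$.

\paragraph{Other related literature.}
The model and its economic conclusions are due to KLS. I also take from them the two-stage view of the DM's updating, the garbling of one disclosure rule into another, and the lattice argument that leads from best responses to equilibria. \citet{XS12} found earlier that a second sender discourages costly concealment, and \citet{KLS17} study related forces in information acquisition.

The identity I use is standard least-squares algebra. It is equivalent to the fact that, for a calibrated forecast of a binary outcome, the difference between the mean forecasts in the two states equals $R^2$; see \citet{Tjur09} and \citet{Yates82}. \citet{KLS21} illustrate IVP with a formula of the same shape for conjugate priors, where updating is linear. They also observe that binary-state IVP is equivalent to a result of \citet{FK14}. This paper's contribution is to use the identity to put the sender's cutoff in closed form, and to obtain KLS's theorem from that expression.

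\paragraph{Outline.}
Section \ref{sec:model} recalls the model and Section \ref{sec:single} its one-sender version. Section \ref{sec:main} states the results, Section \ref{sec:ext} treats other biases and more senders, and Section \ref{sec:conc} concludes. The Appendix contains the proofs and two examples.

\section{Model}
\label{sec:model}

\paragraph{Players.}
A DM and two senders, $i\in\{1,2\}$, are uncertain about a state $\omega\in\{0,1\}$. A belief is a probability of state $1$, and the common prior is $\pi\in(0,1)$.

\paragraph{Information.}
As in \citet{Dye85}, sender $i$ has evidence only with probability $p_i\in(0,1)$, independently of everything else. Evidence is a signal $s_i$, labeled by the belief it induces. Signals are independent given the state, and in each state they have a density and support $S=[\lo,\hi]\subseteq[0,1]$. Their unconditional distribution $F$ is thus atomless, with support $S$ and mean $\pi\in(\lo,\hi)$.

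\paragraph{Communication and costs.}
The senders move simultaneously. One who has evidence either discloses it or sends the null message $\phi$; one who has none sends $\phi$. If the DM's final belief is $\beta$, a sender gets $\beta-c$ after disclosing and $\beta$ otherwise. Thus $c>0$ is a \emph{disclosure cost} and $c<0$ a \emph{concealment cost}. Both senders are upward biased, as in KLS's statement of the theorem.

\paragraph{Equilibrium.}
Each sender's message is optimal given his information. The DM uses Bayes' rule and takes any disclosed signal at face value. Her welfare is her ex-ante utility from choosing an action given her final belief.

Throughout, ``increasing'' and ``decreasing'' are meant weakly, and $[z]_S$ is the point of $S$ nearest to $z$.

\section{The One-Sender Benchmark}
\label{sec:single}

A sender uses \emph{threshold} $x\in S$ if he discloses signals above $x$ and conceals those below. If he has evidence with probability $p$, his silence induces the belief
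\[
\eta(x,p):=\frac{(1-p)\pi+p\int_{\lo}^{x}s\,dF(s)}{1-p+pF(x)}.
\]
This function is continuous and positive, and equals $\pi$ at both ends of $S$. Only two other properties are needed. Both are familiar facts about averages \citep[cf.][]{JK88,ADK11}.

\begin{lemma}
\label{lem:eta}
\leavevmode
\begin{enumerate}
\item $\eta(x,p)$ is at most $\pi$ and is decreasing in $p$.
\item If $x<x'\le\eta(x',p)$, then $\eta(x,p)\ge\eta(x',p)$.
\end{enumerate}
\end{lemma}

A lone sender compares $s-c$ with the belief induced by silence. His equilibrium thresholds are therefore the solutions of
\begin{equation}
\label{e:single}
x=\big[\eta(x,p_i)+c\big]_S.
\end{equation}
Let $x_i^0$ be the smallest solution, which exists by continuity.

\section{Substitutes, Complements, and the Effective Cost}
\label{sec:main}

Now add sender $j$. Fix any strategy for him, known to the DM, and call his message $m$. His \emph{disclosure rate} $d(t)$ is $p_j$ times the probability that he discloses when his signal is $t$. Under threshold $y$, this rate is $p_j$ above $y$ and zero below.

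Write $\E_\nu$ for expectation over the state and $j$'s evidence and message when state $1$ has probability $\nu$. A DM who holds belief $\mu\in(0,1)$ before seeing $m$ ends with belief $\beta_\mu:=\E_\mu[\omega\mid m]$. The share of variance left unexplained is
\[
K(\mu):=\frac{\E_\mu\big[(\omega-\beta_\mu)^2\big]}{\mu(1-\mu)}.
\]

\begin{lemma}
\label{lem:K}
For every $\mu\in(0,1)$:
\begin{enumerate}
\item \textsc{(factorization)} $s-\E_s[\beta_\mu]=(s-\mu)K(\mu)$ for all $s\in[0,1]$.
\item \textsc{(bounds)} $1-p_j\le K(\mu)\le1$, and $K(\mu)=1$ exactly when $j$ discloses with probability zero.
\item \textsc{(monotonicity)} $K(\mu)$ decreases when $d$ increases pointwise.
\end{enumerate}
\end{lemma}

The left side of the factorization is what a sender with signal $s$ gains, before costs, by disclosing instead of inducing belief $\mu$. Comparing it with $c$ gives his cutoff.

\begin{lemma}
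\label{lem:cutoff}
If sender $i$'s silence induces belief $\mu\in(0,1)$, his optimal strategies are those with threshold
\[
\tau(\mu):=\left[\mu+\frac{c}{K(\mu)}\right]_S.
\]
The function $\tau$ is continuous and increasing. Every equilibrium is in threshold strategies.
\end{lemma}

Following KLS, call $x$ a \emph{best response} to $j$'s threshold $y$ if threshold $x$ is optimal for $i$ when the DM expects it. By Lemma \ref{lem:cutoff}, the set $\BR_i(y)$ of best responses consists of the fixed points of
\begin{equation}
\label{e:BR}
\Phi(x):=\tau\big(\eta(x,p_i)\big)=\left[\eta(x,p_i)+\frac{c}{K(\eta(x,p_i))}\right]_S.
\end{equation}
This is \eqref{e:single} with the effective cost in place of $c$. Say that $\BR_i$ increases (decreases) if its smallest and largest elements both do. The next result contains KLS's Proposition 3.

\begin{proposition}
\label{prop:main}
The set $\BR_i(y)$ has smallest and largest elements, decreases in $p_i$, and increases in $c$. If $c\le0$, it is a single point, and $x_i^0$ is the only one-sender equilibrium threshold. Moreover:
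\begin{enumerate}
\item \textsc{(independence)} If $c=0$, then $\BR_i(y)=x_i^0$ for all $y$ and $p_j$.
\item \textsc{(complements)} If $c<0$, then $\BR_i(y)$ increases in $y$ and decreases in $p_j$. Also $\BR_i(y)\le x_i^0$, with equality exactly when $x_i^0=\lo$ or $y=\hi$.
\item \textsc{(substitutes)} If $c>0$, then $\BR_i(y)$ decreases in $y$ and increases in $p_j$. Also $\min\BR_i(y)\ge x_i^0$, with equality exactly when $x_i^0=\hi$ or $y=\hi$.
\end{enumerate}
\end{proposition}

Uniqueness of the best response for $c<0$ goes beyond KLS's statement.\footnote{It corrects a footnote in their Section 4, according to which the best-response condition can have several solutions when $c<0$. None of their results relies on that remark.} The passage to equilibria is standard and gives their Proposition 4.

\begin{proposition}
\label{prop:eq}
\leavevmode
\begin{enumerate}
\item If $c\le0$, there are smallest and largest equilibria, which are respectively best and worst for the DM. In each, both thresholds decrease in $p_1$ and $p_2$ and increase in $c$.
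\item If $c>0$, then for each $i$ there is an \emph{$i$-maximal} equilibrium, with the highest equilibrium threshold for $i$ and the lowest for $j$. In both the $1$-maximal and $2$-maximal equilibria, a rise in $p_i$ decreases $i$'s threshold and increases $j$'s. A fall in $c$ can move a threshold strictly in either direction.
\end{enumerate}
\end{proposition}

\begin{corollary}
\label{cor:main}
Let $x^0:=(x_1^0,x_2^0)$.
\begin{enumerate}
\item If $c=0$, the only equilibrium is $x^0$.
\item If $c<0$, every equilibrium is at most $x^0$, with equality exactly when $x^0=(\lo,\lo)$.
\item If $c>0$, every equilibrium is at least $x^0$, and all equilibria equal $x^0$ exactly when $x^0=(\hi,\hi)$.
\end{enumerate}
If $c\le0$, the DM weakly prefers any two-sender equilibrium to facing either sender alone. The preference is strict if her optimized utility is strictly convex in her belief, as under quadratic loss.\footnote{Strictness needs some such condition, since information has no value to a DM with a dominant action.} If $c>0$, her best two-sender equilibrium can be strictly better or strictly worse than her best equilibrium with either sender alone.
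\end{corollary}

\section{Extensions}
\label{sec:ext}

\subsection{Opposing Biases}

Lemmas \ref{lem:K} and \ref{lem:cutoff} allow any strategy for $j$, and relabeling the states turns a downward-biased sender $i$ into an upward-biased one. Proposition \ref{prop:main} therefore holds for all biases, once a lower threshold is read as more disclosure, and the thresholds $\lo$ and $\hi$ as full and no disclosure.

\subsection{Many Senders}

With more senders, let $m$ list all messages other than $i$'s. The proof of Lemma \ref{lem:K} still applies: the lower bound becomes $\prod_{j\ne i}(1-p_j)$, and $K=1$ exactly when nobody else discloses. Proposition \ref{prop:main} then holds with respect to each other sender, with ``$y=\hi$'' meaning that all of them are silent.

\section{Conclusion}
\label{sec:conc}

In KLS's model, other senders' evidence shrinks the persuasive effect of a disclosure by a factor common to all of a sender's types. His message cost is unchanged, so it weighs more heavily in his choice. Competition thus pushes him toward whichever message is cheaper.

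\appendix
\section{Appendix}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:eta}]
The belief $\eta(x,p)$ is a weighted average of $\pi$ and the mean signal below $x$, which is at most $\pi$. Raising $p$ shifts weight to the latter. This proves part 1.

For part 2, $\eta(x',p)$ is a weighted average of $\eta(x,p)$, with positive weight, and of the signals in $[x,x']$. None of these signals exceeds $\eta(x',p)$, so $\eta(x,p)$ cannot be below it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:K}]
\emph{Part 1.} Under $\E_\mu$, the error $e:=\omega-\beta_\mu$ is orthogonal to every bounded function of $m$. Hence $\E_\mu[e]=0$ and, as $\omega-\mu=e+(\beta_\mu-\mu)$, also $\E_\mu[(\omega-\mu)e]=\E_\mu[e^2]$. Passing from $\E_\mu$ to $\E_s$ reweights state $1$ by $s/\mu$ and state $0$ by $(1-s)/(1-\mu)$. Therefore
\[
s-\E_s[\beta_\mu]=\E_s[e]
=\E_\mu\!\left[\left(1+\frac{(s-\mu)(\omega-\mu)}{\mu(1-\mu)}\right)e\right]
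=(s-\mu)K(\mu).
\]

\emph{Part 2.} With probability $1-p_j$, independently of the state, $j$ has no evidence. The forecast $\beta_\mu$ is then a constant, and every constant has mean squared error at least $\mu(1-\mu)$. So $K\ge1-p_j$.

Orthogonality also gives $\mu(1-\mu)=\E_\mu[e^2]+\E_\mu[(\beta_\mu-\mu)^2]$. So $K\le1$, with equality exactly when $\beta_\mu=\mu$ almost surely. That holds if $j$ discloses with probability zero. It fails otherwise, since any disclosed signal other than $\pi$ moves the DM's belief, and signals are atomless.

\emph{Part 3.} Let $m$ and $m'$ be generated by rates $d\le d'$. When $m'$ discloses $t$, keep it with probability $d(t)/d'(t)$ and otherwise replace it by $\phi$. In each state the result is distributed as $m$. So any mean squared error attainable from $m$ is attainable from $m'$ and an independent randomization. No such forecast improves on $\E_\mu[\omega\mid m']$.
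\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cutoff}]
By conditional independence, the DM can update first on $i$'s message and then on $m$, and type $s$ evaluates $m$ using $\E_s$. If he discloses, she shares his belief, so he expects her final belief to be $s$. By Lemma \ref{lem:K}, his gain from disclosing is
\begin{equation}
\label{e:gain}
s-\E_s[\beta_\mu]-c=K(\mu)\left(s-\mu-\frac{c}{K(\mu)}\right).
\end{equation}
As $K>0$, the right side shows that his threshold is $\tau(\mu)$. This applies in any equilibrium, because silence has positive probability in both states and so induces an interior belief.

By Bayes' rule, $\beta_\mu$ is continuous and increasing in $\mu$ for each $m$. Bounded convergence then makes $K$ and $\tau$ continuous. The left side of \eqref{e:gain} decreases in $\mu$ for every type, so $\tau$ is increasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
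The map $\Phi:S\to S$ is continuous. By the intermediate value theorem, its smallest and largest fixed points are $\min\{x:\Phi(x)\le x\}$ and $\max\{x:\Phi(x)\ge x\}$. Both therefore increase when $\Phi$ increases pointwise \citep[as in][]{MR94}.

\emph{Comparisons.} Raising $p_i$ lowers $\eta$ and hence $\Phi$, while raising $c$ raises $\Phi$. Lowering $y$ or raising $p_j$ lowers $K$. By \eqref{e:BR}, this lowers $\Phi$ if $c<0$, raises it if $c>0$, and leaves it unchanged if $c=0$. At $y=\hi$ we have $K=1$, which is the one-sender game. This gives all the monotonicity claims and weak inequalities.

\emph{Uniqueness.} Let $c\le0$ and suppose $x<x'$ are both fixed points. Since $x'>\lo$, equation \eqref{e:BR} gives $x'\le\eta(x',p_i)$. Then $\eta(x,p_i)\ge\eta(x',p_i)$ by Lemma \ref{lem:eta}. Applying $\tau$ yields $x\ge x'$, a contradiction.

\emph{Equality.} Let $c\ne0$. Equality holds if $y=\hi$, and the weak inequality forces it if $x_i^0$ is the endpoint named in the statement. Suppose neither is the case. The other endpoint cannot solve \eqref{e:single}, because $\pi+c<\hi$ when $c<0$ and $\pi+c>\lo$ when $c>0$. So $x_i^0$ is interior, and $x_i^0=\mu+c$ for $\mu:=\eta(x_i^0,p_i)$. Being a best response would require $x_i^0=\mu+c/K(\mu)$. This is impossible, since $y<\hi$ implies $K(\mu)<1$.
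\end{proof}

This completes the proof of the main theorem. The rest of the Appendix concerns its consequences.

\begin{proof}[Proof of Proposition \ref{prop:eq}]
Order pairs $z=(x_i,x_j)\in S^2$ coordinatewise, reversing the order of $j$'s coordinate if $c>0$. Let $w(z)$ and $W(z)$ be the least and greatest elements of $\BR_i(x_j)\times\BR_j(x_i)$ in this order. By Proposition \ref{prop:main}, both maps increase in $z$ and decrease in $p_i$. On $c\le0$, both also increase in $c$.

The theorem of \citet{Tarski55} states that an increasing self-map $g$ of a complete lattice has least fixed point $\inf\{z:g(z)\le z\}$ and greatest fixed point $\sup\{z:g(z)\ge z\}$. Fixed points of $w$ or $W$ are equilibria, and every equilibrium satisfies $w(z)\le z\le W(z)$. So $\inf\{z:w(z)\le z\}$ and $\sup\{z:W(z)\ge z\}$ are the least and greatest equilibria, and both decrease when $w$ and $W$ do.

The DM weakly prefers lower thresholds, since she can simulate higher ones by erasing disclosures. Example \ref{eg:cost} establishes the final claim.
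\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $c\le0$, then $x_i^0\le\pi<\hi$, so parts 1 and 2 follow from Proposition \ref{prop:main}. So does the inequality in part 3, which leaves $x^0$ as the only equilibrium if $x^0=(\hi,\hi)$. Conversely, let $c>0$ and let $x^0$ be the only equilibrium. The equality condition in Proposition \ref{prop:main} puts one of its coordinates at $\hi$, so $\pi+c\ge\hi$. Then $(\hi,\hi)$ is an equilibrium and must be $x^0$.

For $c\le0$, the DM can recover $i$'s one-sender message by erasing disclosures below $x_i^0$. She also sees $j$'s message, which moves any interior belief with positive probability because $K<1$. Jensen's inequality gives the welfare claims. Examples \ref{eg:cost} and \ref{eg:harm} cover $c>0$.
\end{proof}

\subsection{Examples}

KLS show that effects are ambiguous under a disclosure cost using discrete signals. The examples below have continuous signals, as the model requires. In both, $\pi=p_1=p_2=1/2$ and $S=[0,1]$, and I omit $p$ from $\eta$. Any density $f$ with mean $1/2$ is generated by the signal densities $2sf(s)$ in state $1$ and $2(1-s)f(s)$ in state $0$. The DM has quadratic loss, so her expected loss is $1/4$ minus the variance of her final belief. All conclusions hold for small enough $\varepsilon>0$.

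\begin{example}
\label{eg:cost}
Let $F$ be the Beta$(\varepsilon,\varepsilon)$ distribution. As $\varepsilon\to0$, a sender with an interior threshold discloses with probability tending to $1/2$ in state $1$ and to $0$ in state $0$. Hence
\[
\eta(x)\to\tfrac13\quad\text{and}\quad K(\mu)\to\frac1{2-\mu},
\]
uniformly for $x$, $y$, and $\mu$ in compact subsets of $(0,1)$.

At $c=0.4$ we have $x_1^0\in[0.4,0.9]$, so $x_1^0\to\frac13+0.4=\frac{11}{15}$. Threshold $1$ is a best response to $x_1^0$, because $\frac12+0.4/K(\frac12)\to1.1$. Thus $(x_1^0,1)$ is an equilibrium, and it is $2$-maximal by Proposition \ref{prop:main}.

At $c=0.3$, every equilibrium threshold is at least $0.3$. Each is therefore at most $\tau(\frac12)$ computed at $y=0.3$, which tends to $0.95$. So the limits above apply, and each threshold tends to $\frac13+0.3\cdot\frac53=\frac56$.

Cutting the cost from $0.4$ to $0.3$ thus strictly raises sender 1's threshold and strictly lowers sender 2's in the $2$-maximal equilibrium. Also, at $c=0.3$ the DM's loss tends to $1/6$ with one sender and to $1/10$ with two, so the second sender helps her.
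\end{example}

\begin{example}
\label{eg:harm}
Let $F$ have a positive density and mean $1/2$, and converge weakly as $\varepsilon\to0$ to equal masses at $0.4$ and $0.6$. Set
\[
c:=\max_{0\le x\le0.61}\,\big(x-\eta(x)\big).
\]
We have $\eta(0.59)\to7/15$, and $\eta(x)\ge\frac12-\int(\frac12-s)^+\,dF(s)\to0.45$ for all $x$. Hence $0.12<c<0.17$.

With one sender, a maximizer $x$ solves \eqref{e:single} and has $\eta(x)=x-c<0.49$. Silence has probability at least $1/2$, so the DM's loss in this equilibrium is below $\frac14-\frac12(0.01)^2$.

With two senders, $K\ge1/2$ gives $0<\eta+c/K<1$. In any equilibrium both thresholds are therefore interior, so $K<1$ and $x_i-\eta(x_i)=c/K>c$. By the definition of $c$, both thresholds exceed $0.61$. The probability of any disclosure then vanishes, and the DM's loss tends to $1/4$ uniformly across equilibria. She strictly prefers her best equilibrium with either sender alone.
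\end{example}

\end{document}
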